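# KKL observers with nonlinear contracting dynamics under backward distinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A KKL (Kazantzis–Kravaris/Luenberger) observer feeds the measured output to a contracting filter and recovers the state by inverting a map $\mathbf T$. For nonlinear filters, the existing proofs that $\mathbf T$ is injective require high gain and differential observability. We remove both requirements. For any analytic contracting scalar filter and any backward distinguishable system of dimension $n$, a bank of $2n+1$ copies gives an injective map for almost all gains above an explicit threshold. Slower gains are allowed if more copies are used. The result extends to vector filters with generic input weights. Three counterexamples show that analyticity cannot be replaced by $C^\infty$ regularity, that $2n+1$ cannot be lowered, and that some lower bound on the gains is needed.

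## 1. Introduction

This paper is about estimating the state of a system
$$\dot x=f(x),\qquad y=h(x),\tag{1}$$
where $x\in\mathbb R^n$, $y\in\mathbb R^p$, and $f,h$ are $C^\infty$.

The KKL method goes back to Luenberger (1964) and Kazantzis and Kravaris (1998). One runs a stable filter of $y$, whose state approaches a function $\mathbf T(x)$, and then inverts $\mathbf T$. For linear filters, injectivity requires only that the past output determine the present state. Under this *backward distinguishability* condition, Andrieu and Praly (2006) showed that $n+1$ generic, sufficiently stable complex filters per output suffice. Brivadis et al. (2023) obtained the real dimension $2n+1$ per output. See also Andrieu (2014) for exponential convergence, and Bernard and Maghenem (2023) for systems with indistinguishable states.

Pachy et al. (2024) introduced banks of nonlinear contracting filters
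$$\dot z_i=\lambda_i\,\sigma(z_i,y),\qquad i=1,\dots,m.\tag{2}$$
They prove that $\mathbf T$ is Lipschitz injective if (1) is strongly differentially observable of order $m$ and the gains are distinct and multiplied by a large factor, which depends on the tuple. Andrieu et al. (2026) extend this to coupled filters satisfying a rank condition. Their result still needs high gain and strong differential observability, and the dimension grows with the order of observability. The same injectivity question arises in reservoir computing (Bizyaeva et al., 2026).

We ask whether the linear theorem holds for (2), that is, whether backward distinguishability and $2n+1$ generic gains suffice. The answer is yes for every analytic $\sigma$ and for a generic smooth $\sigma$, and no for some smooth $\sigma$. We also treat banks of vector filters with dense Jacobians, and strengthen the theorem of Pachy et al. under its own hypotheses.

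The proof has two ingredients. The first is a selection of generic parameters. It is a Hölder version of the lemma of Coron (1994) used by Andrieu and Praly, in the spirit of Sauer et al. (1991) and Sontag (2002). The second replaces the injectivity of the Laplace transform: the responses of a nonlinear filter at all gains determine its past input. The closest result we know is the "nonlinear inverse Laplace transform" of Street (2017), and Street (2026) shows that uniqueness of this kind can fail for smooth coefficients. We give a direct proof of the version we need, which also covers the linearized filter.

The results are stated in Section 2 and proved in Section 3, with technical proofs in the Appendix. Section 4 contains an example and the counterexamples.

*Notation.* The letters $C$ and $c$ denote positive constants that may change from line to line. A map $g$ is *Lipschitz injective* on a set if $|g(x_a)-g(x_b)|\ge c|x_a-x_b|$ there. "Almost all" refers to Lebesgue measure, and "analytic" means real analytic.

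## 2. Main results

**Assumption 1.** The solutions of interest remain in a compact set $\mathcal X$ for $t\geq0$.

This assumption is in force throughout. Let $d\le n$ be the upper box dimension of $\mathcal X$. As usual, we fix a bounded open set $\mathcal O\supset\mathcal X$ and replace $f$ by $\chi f$, where $\chi$ is smooth, compactly supported and equal to $1$ on $\mathcal O$. Let $X(x,t)$ be the resulting flow, and call
$$Y_x(t)=h(X(x,t)),\qquad t\le0,$$
the *past output* of $x$. Fix $L>0$ such that
$$|\partial_xX(x,-t)|\le Ce^{Lt}\qquad(x\in\mathbb R^n,\ t\ge0).\tag{3}$$
A Lipschitz constant of $\chi f$ is always admissible.

**Assumption 2.** The map $x\mapsto Y_x$ is injective on $\mathcal X$.

This holds if two distinct states of $\mathcal X$ always give different outputs at some negative time before either solution leaves $\mathcal O$, which is the hypothesis of Andrieu and Praly. For exponential convergence we use a quantitative form.

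**Assumption 3.** There are $\tau,c>0$ such that $\max_{[-\tau,0]}|Y_{x_a}-Y_{x_b}|\ge c|x_a-x_b|$ for all $x_a,x_b\in\mathcal X$.

Strong differential observability of order $\ell$ means that $H_\ell=(h,L_fh,\dots,L_f^{\ell-1}h)$ is Lipschitz injective on $\mathcal X$. It implies Assumption 3. Indeed, for small $\tau$, the Taylor polynomial of $Y_{x_a}-Y_{x_b}$ of degree $\ell-1$ has maximum modulus at least $c\tau^{\ell-1}|x_a-x_b|$ on $[-\tau,0]$, while the remainder is $O(\tau^\ell|x_a-x_b|)$.

**Assumption 4.** The function $\sigma:\mathbb R^2\to\mathbb R$ satisfies $\partial_z\sigma\le-\alpha<0$ and $\partial_y\sigma\ne0$ everywhere.

For $\lambda>0$, the equation $\dot z=\lambda\sigma(z,Y_x(t))$ has a unique bounded solution on $(-\infty,0]$, which we call the *response* to $Y_x$. Let $T(x,\lambda)$ be its value at time $0$, and set
$$\mathbf T(x)=\big(T(x,\lambda_1),\dots,T(x,\lambda_m)\big).$$
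This is the map of Pachy et al. (2024, Proposition 1). By uniqueness and time invariance, it sends solutions of (1) to solutions of (2). We define $\mathbf T$ in the same way for any contracting filter.

**Theorem 1.** *Let $p=1$, and let $\sigma$ be analytic and satisfy Assumption 4.*

*(i) For almost all $(\lambda_1,\dots,\lambda_m)\in(0,\infty)^m$ such that*
$$\sum_{i=1}^m\min\Big\{1,\frac{\alpha\lambda_i}{L}\Big\}>2d,\tag{4}$$
*the map $\mathbf T$ is continuous and, for all $x_a,x_b\in\mathcal X$,*
$$\mathbf T(x_a)=\mathbf T(x_b)\iff Y_{x_a}=Y_{x_b}.$$
*In particular, under Assumption 2, $\mathbf T$ is injective on $\mathcal X$ for almost all gains in $(L/\alpha,\infty)^{2n+1}$.*

*(ii) Under Assumption 3, if $m\ge 2n+1$, then $\mathbf T$ is Lipschitz injective on $\mathcal X$ for almost all gains in $(2L/\alpha,\infty)^m$.*

By contraction, $z(t)-\mathbf T(x(t))\to0$ exponentially. If $\mathbf T$ is injective, any continuous extension $\mathbf T^{\rm inv}$ of its inverse therefore gives a convergent estimate $\hat x=\mathbf T^{\rm inv}(z)$. In case (ii) the extension can be taken Lipschitz, and the convergence is exponential.

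Without any observability assumption, (i) gives in the same way an observer for every continuous function of $x$ that is determined by $Y_x$. Such functional observers are left open for nonlinear filters by Andrieu et al. (2026).

The observability assumptions cannot be weakened. Assumption 2 is necessary for injectivity, since $\mathbf T(x)$ depends only on $Y_x$. When all $\alpha\lambda_i>L$, Assumption 3 is necessary for Lipschitz injectivity, as one sees by splitting the integral (7) below at a large time.

If the input weights are also generic, the scalar filter may be replaced by a vector filter, and $p$ may be arbitrary.

**Theorem 2.** *Let $\sigma:\mathbb R^q\times\mathbb R^l\to\mathbb R^q$, $(z,u)\mapsto\sigma(z,u)$, be analytic with $\partial_z\sigma+\partial_z\sigma^\top\le-2\alpha I$. Assume that $\partial_u\sigma(z_*,0)\neq0$, where $z_*$ is the zero of $\sigma(\cdot,0)$. Then both conclusions of Theorem 1 hold for the bank*
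$$\dot z_i=\lambda_i\,\sigma(z_i,W_iy),\qquad W_i\in\mathbb R^{l\times p},\quad i=1,\dots,m,\tag{5}$$
*with "almost all" referring to $(\lambda_i,W_i)_{i\le m}$.*

No rank condition is required. For $q=1$, the dimension is $2n+1$ whatever the number of outputs.

We next drop analyticity. Pachy et al. assume that
$$-\beta\le\partial_z\sigma\le-\alpha<0,\qquad|\partial_y\sigma|\ge\gamma>0.\tag{6}$$
Under exactly their hypotheses, the threshold can be made independent of the tuple, and the dimension independent of the order of observability.

**Theorem 3.** *Let $p=1$, let $H_\ell$ be Lipschitz injective on $\mathcal X$, and let $\sigma\in C^{\ell+1}$ satisfy (6). There is $\lambda^*>0$ such that $\mathbf T$ is Lipschitz injective on $\mathcal X$ for every choice of $\ell$ distinct gains in $(\lambda^*,\infty)$, and also for almost all gains in $(\lambda^*,\infty)^{2n+1}$.*

**Corollary 1.** *(a) Let $p=1$ and let Assumption 2 hold. Let $\mathcal S$ be the set of smooth $\sigma$ satisfying (6) and $|\partial_y\sigma|\le\gamma'$, with fixed constants and the $C^\infty_{\rm loc}$ topology. For a residual set of $\sigma\in\mathcal S$, the map $\mathbf T$ is injective on $\mathcal X$ for almost all gains satisfying (4).*

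*(b) In Theorems 1(ii) and 2(ii), Lipschitz injectivity persists under any sufficiently $C^1$-small perturbation of the vector field of the bank. Under Assumption 3, there is thus a nonempty open set of fully coupled filters of dimension $2n+1$ that give exponential observers.*

The last theorem shows that the restrictions in Theorem 1 are needed.

**Theorem 4.** *In each of the following cases there is a smooth system with $p=1$ and a compact invariant set $\mathcal X$ on which Assumption 2 holds, but $\mathbf T$ is not injective on $\mathcal X$:*

*(a) for $n=2$, a certain $\sigma\in C^\infty$ satisfying (6), and every finite bank (2);*

*(b) for any given $n\ge2$ and every filter $\dot z=Az+By$ of dimension at most $2n$ with $A$ Hurwitz;*

*(c) for $n=3$, $\sigma(z,y)=y-z$, and every finite bank (2) with $\sum_i\lambda_i<\log2$.*

Since $\mathcal X$ is invariant in both time directions, $\mathbf T$ is the only bounded map on $\mathcal X$ that sends solutions of the system to solutions of the filter. The failure is therefore not due to the way $\mathbf T$ was chosen.

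## 3. Proof

### 3.1 Some preliminaries

We treat (2) and (5) together, writing one filter as $\dot z=S(z,y,\vartheta)$ with $\vartheta=\lambda$ or $\vartheta=(\lambda,W)$. Let $\mathcal B$ be a closed ball containing the support of $\chi$. It is invariant under the flow.

Let $z_a,z_b$ be the responses to $Y_{x_a},Y_{x_b}$. Let $J(t)$ and $B(t)$ be the averages of $\partial_zS$ and $\partial_yS$ over the segment from $(z_b(t),Y_{x_b}(t))$ to $(z_a(t),Y_{x_a}(t))$. Let $\Phi$ be the transition matrix of $J$, so that $|\Phi(0,s)|\le e^{\alpha\lambda s}$ for $s\le0$. Subtracting the two equations gives
$$T(x_a,\vartheta)-T(x_b,\vartheta)=\int_{-\infty}^0\Phi(0,s)B(s)\,\delta(s)\,ds,\qquad\delta=Y_{x_a}-Y_{x_b}.\tag{7}$$

For Lipschitz injectivity we use normalized differences. Let $E$ be the closure of
$$\{(x,v,r):\ x\in\mathcal X,\ |v|=1,\ r>0,\ x+rv\in\mathcal X\}.$$
It is compact, and its upper box dimension is at most $2n$. When $T$ is $C^1$ in $x$, put, for $\xi=(x,v,r)\in E$,
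$$G(\xi,\vartheta)=\int_0^1\partial_xT(x+srv,\vartheta)v\,ds,\qquad\delta_\xi(t)=\int_0^1\partial_xY_{x+srv}(t)v\,ds.\tag{8}$$
For $r>0$ these are the differences in (7) divided by $r$. We record three facts.

* If $\alpha\lambda>L$, then $G(\xi,\vartheta)$ equals the integral in (7) with $x_b=x$, $x_a=x+rv$ and $\delta=\delta_\xi$. For $r=0$ this follows by dominated convergence, since $|\delta_\xi(t)|\le Ce^{L|t|}$.
* Under Assumption 3, $\delta_\xi\not\equiv0$ for every $\xi\in E$, by continuity.
* If $G(\cdot,\vartheta_1),\dots,G(\cdot,\vartheta_m)$ have no common zero on $E$, then $\mathbf T$ is Lipschitz injective, by compactness.

### 3.2 Regularity of $T$

**Proposition 1.** *Let $\sigma$ be as in Theorem 1 or 2. Fix a parameter $\vartheta_0$ with gain $\lambda_0$, and let $0<\theta<\min\{1,\alpha\lambda_0/L\}$. There is a complex ball $V$ centered at $\vartheta_0$ to which $T(x,\cdot)$ extends holomorphically for every $x\in\mathcal B$. The extension is bounded and $\theta$-Hölder in $x$, uniformly on $V$. If $\alpha\lambda_0>2L$, one can also arrange that $\partial_xT$ exists, is holomorphic in $\vartheta$, and is bounded and Lipschitz in $x$, uniformly on $V$.*

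The proof is in Appendix A.1. By Cauchy's estimates, all derivatives with respect to $\vartheta$ have the same regularity in $x$ on a smaller ball.

### 3.3 Choice of the parameters

**Proposition 2.** *Let $F$ be a bounded subset of a Euclidean space, of upper box dimension at most $D$. Let $P$ be an open subset of a Euclidean space, and let $\theta:P\to(0,1]$ and $G:F\times P\to\mathbb R^q$. Suppose that for each $(\xi_0,\vartheta_0)$ there is an integer $k\geq0$ such that the derivatives of $G$ in $\vartheta$ of orders $0,\dots,k$*

* *exist and are jointly continuous near $(\xi_0,\vartheta_0)$;*
* *do not all vanish at $(\xi_0,\vartheta_0)$;*
* *for each $\theta'<\theta(\vartheta_0)$, are $\theta'$-Hölder in $\xi$, uniformly near $(\xi_0,\vartheta_0)$.*

*Then, for almost all $(\vartheta_1,\dots,\vartheta_m)$ with $\sum_i\theta(\vartheta_i)>D$, the functions $G(\cdot,\vartheta_i)$ have no common zero on $F$.*

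The proof is in Appendix A.2.

### 3.4 The responses determine the past output

**Proposition 3.** *Let $\sigma$ be as in Theorem 1, and let $x_a,x_b\in\mathcal B$, possibly equal. Let $\delta$ be any continuous function on $(-\infty,0]$ of at most exponential growth. If the integral in (7) vanishes for all large $\lambda$, then $\delta\equiv0$.*

This is the main step, and it is proved in Appendix A.3. An expansion in powers of $1/\lambda$ on the real axis sees only the Taylor series of $\delta$ at $0$, and so cannot prove it. Instead we continue the responses to a whole half-plane, where (7) is a perturbation of a Laplace transform.

The analogous statement for (5) reduces to the linear case.

**Proposition 4.** *Let $\sigma$ be as in Theorem 2, and let $x_a,x_b,\delta$ be as in Proposition 3, with $\delta$ taking values in $\mathbb R^p$. If the integral in (7) vanishes for all $W$ and all large $\lambda$, then $\delta\equiv0$.*

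*Proof.* Put $A=\partial_z\sigma(z_*,0)$ and $B_0=\partial_u\sigma(z_*,0)$. Replace $W$ by $\varepsilon W$ and let $\varepsilon\to0$. The responses tend uniformly to $z_*$, so dividing (7) by $\varepsilon$ gives
$$\int_0^\infty e^{\lambda As}B_0W\delta(-s)\,ds=0$$
for all $W$ and all large $\lambda$.

Take $W=bw^\top$ with $B_0b\ne0$. On the complex span of the vectors $A^jB_0b$, choose a nonzero linear form $\omega$ with $\omega A=-\nu\omega$. Then $\operatorname{Re}\nu\ge\alpha$. Also $\omega B_0b\ne0$, since otherwise $\omega$ would vanish on the span. Applying $\omega$ shows that the Laplace transform of $w^\top\delta(-\cdot)$ vanishes at $\lambda\nu$ for all large $\lambda$. Hence $w^\top\delta\equiv0$ for every $w$. $\square$

### 3.5 Proof of Theorems 1 and 2

For (i), apply Proposition 2 to $T(x_a,\vartheta)-T(x_b,\vartheta)$ on
$$F=\{(x_a,x_b)\in\mathcal X^2:\ Y_{x_a}\ne Y_{x_b}\},$$
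with $D=2d$ and $\theta(\vartheta)=\min\{1,\alpha\lambda/L\}$. Proposition 1 supplies the regularity. For each pair in $F$, the function is analytic on the connected parameter set, and it is not identically zero by Proposition 3 or 4. So at every parameter one of its derivatives is nonzero. This proves the implication $\Rightarrow$, and the converse is immediate.

For (ii), restrict the gains to $\lambda>2L/\alpha$. Apply Proposition 2 to the function $G$ of (8), with $F=E$, $D=2n$ and $\theta\equiv1$. By Proposition 1, $G$ is analytic in $\vartheta$, and its $\vartheta$-derivatives are Lipschitz in $\xi$, locally uniformly in $\vartheta$. Since $\delta_\xi\not\equiv0$, Proposition 3 or 4 gives $G(\xi,\cdot)\not\equiv0$. The last fact of Section 3.1 concludes the proof. $\square$

### 3.6 Proof of Theorem 3

We use the following result of Pachy et al. (2024, Propositions 2 and 4). Under the present hypotheses there is a map $(\phi_0,\dots,\phi_{\ell-1})$, Lipschitz injective on $\mathcal X$, such that
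$$T(x,\lambda)=\sum_{j<\ell}\phi_j(x)\lambda^{-j}+O(\lambda^{-\ell})\qquad\text{on }\mathcal X\text{ as }\lambda\to\infty.\tag{9}$$

Put $\varepsilon=1/\lambda$. After rescaling time, $T$ is the value at $0$ of the bounded solution of
$$\dot z=\sigma\big(z,h(X(x,\varepsilon t))\big),$$
and this definition extends to $\varepsilon=0$. Let $\kappa=\alpha/(\ell+2)$. By (10) in the Appendix, if $\varepsilon_0$ is small, the derivatives of order $j\le\ell+1$ of the input with respect to $(x,\varepsilon)\in\mathcal B\times[0,\varepsilon_0]$ are $O(e^{j\kappa|t|})$. Lemma 2 then shows that $T$ is $C^\ell$ in $(x,\varepsilon)$ on this set, with Lipschitz derivatives.

Consequently, $\partial_\varepsilon^jG$ is Lipschitz on $E\times[0,\varepsilon_0]$ for $j<\ell$. By (9), $\partial_\varepsilon^jT=j!\,\phi_j$ on $\mathcal X$ at $\varepsilon=0$, so
$$\max_{j<\ell}|\partial_\varepsilon^jG(\xi,0)|\ge c\qquad(\xi\in E).$$
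Hence there is $\varepsilon^*>0$ such that, for each $\xi\in E$, some $\partial_\varepsilon^jG(\xi,\cdot)$ with $j<\ell$ has no zero in $[0,\varepsilon^*]$.

By Rolle's theorem, $G(\xi,\cdot)$ has at most $\ell-1$ zeros there. This gives the first claim, with $\lambda^*=1/\varepsilon^*$. The second follows from Proposition 2 with $F=E$, $P=(0,\varepsilon^*)$, $D=2n$ and $\theta\equiv1$. $\square$

### 3.7 Proof of Corollary 1

(a) The space $\mathcal S$ is completely metrizable. Its analytic elements are dense, because convolution with a Gaussian preserves the bounds. By contraction, $T$ is continuous in $(x,\lambda,\sigma)$.

Fix $j\geq1$ and a compact set $Q$ of tuples satisfying (4). Let $N(\sigma)\subset Q$ be the set of tuples for which $\mathbf T$ identifies two points of $\mathcal X$ at distance at least $1/j$. This set is compact and depends upper semicontinuously on $\sigma$. So for each $i\geq1$, the set of $\sigma$ for which $N(\sigma)$ has measure less than $1/i$ is open. It is dense by Theorem 1. Intersect over $i$, $j$ and a countable exhaustion by sets $Q$.

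(b) Apply (7) to the whole perturbed filter. A $C^1$-small perturbation keeps the contraction rate above a fixed $\mu>L$. It changes the responses, and hence $J$ and $B$, uniformly little. Since $|\delta(s)|\le Ce^{L|s|}|x_a-x_b|$, it changes $(\mathbf T(x_a)-\mathbf T(x_b))/|x_a-x_b|$ uniformly little. For the last assertion, perturb a bank given by Theorem 2 with $q=1$. $\square$

## 4. Illustration and counterexamples

### 4.1 The Duffing oscillator

Pachy et al. simulate the system $\dot x_1=x_2$, $\dot x_2=-0.2x_1-x_1^3$, $y=x_1$, with a filter of the form
$$\sigma(z,y)=-a(z-y)+(a-b)\tanh(z-y),\qquad a>b>0.$$
This $\sigma$ is analytic and satisfies Assumption 4. Take for $\mathcal X$ a sublevel set of the energy, and for $\chi$ a function of the energy. All orbits are periodic and the period depends smoothly on $x$. Thus $\partial_xX$ grows at most linearly in time, and (3) holds for every $L>0$. Assumption 3 holds because $H_2(x)=x$. By Theorem 1(ii), five such filters give an exponential observer for almost all positive gains, however small.

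### 4.2 Smooth filters: proof of Theorem 4(a)

The construction uses pulses that leave no trace in the filter for a whole range of gains.

**Lemma 1.** *For every $k\ge1$ and $\eta>0$, there are a nonzero $\delta\in C_c^\infty(-\frac12,\frac12)$ of zero mean and a function $s\in C_c^\infty((-\eta,\eta)\times(0,\eta))$, both of $C^k$ norm at most $\eta$, with the following property. For every $\lambda\in[1/k,k]$, the equation*
$$\dot z=\lambda\big(\delta(t)-z+s(z,\delta(t))\big)$$
*has a solution on $\mathbb R$ that vanishes outside $(-\frac12,\frac12)$.*

The proof is in Appendix A.4.

Take the harmonic oscillator, given in polar coordinates by $\dot\rho=0$, $\dot\varphi=1$, and let $\mathcal X$ be the closed unit disc. Put $\rho_j=2^{1-j}$ for $j\geq0$. For $j\ge1$, choose a smooth $\chi_j\geq0$ that is positive exactly on $(\rho_{j+1},\rho_{j-1})$ and equals $1$ at $\rho_j$.

Let $(\delta_j,s_j)$ be given by Lemma 1 with $k=j$ and $\eta=\eta_j$, and extend $\delta_j$ with period $2\pi$. Put $\varphi_j=0$ for even $j$ and $\varphi_j=1$ for odd $j$. Define
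$$h=\rho^2+\sum_{j\ge1}\chi_j(\rho)\,\delta_j(\varphi-\varphi_j),\qquad\sigma(z,y)=y-z+\sum_{j\ge1}s_j(z-\rho_j^2,\,y-\rho_j^2).$$
Choose the $\eta_j$ so small that the $j$-th term of each series has $C^j$ norm at most $2^{-j-2}$, and that the intervals $\rho_j^2+[-\eta_j,\eta_j]$ are disjoint. Then $h$ and $\sigma$ are smooth, and (6) holds.

The mean of the output over a period determines $\rho$. For $0<\rho\le1$, the function $\varphi\mapsto h-\rho^2$ is nonzero and is supported in an arc of length $2<\pi$. Its least period is therefore $2\pi$, and the past output also determines $\varphi$. So Assumption 2 holds.

Given a finite bank, choose $j$ such that all its gains lie in $[1/j,j]$. On the circle $\rho=\rho_j$, only $\delta_j$ and $s_j$ act. By Lemma 1, each filter has a periodic solution that equals $\rho_j^2$ between the pulses. Thus $\mathbf T$ is constant on an arc of this circle. Since the arc is visited in every period, no function of $z$ is a convergent estimate of $x$. $\square$

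### 4.3 Dimension: proof of Theorem 4(b)

Take $f(x)=(-x_2,x_1,0,\dots,0)$. Let $\mathcal X$ consist of the origin and a sequence of disjoint invariant solid tori $\mathcal T_j$ shrinking to it. On each torus, use coordinates $(\xi,\varphi)\in[-1,1]^{n-1}\times\mathbb R/2\pi\mathbb Z$ with $\dot\xi=0$ and $\dot\varphi=1$. On $\mathcal T_j$, set
$$h=a_j\Big(u_0(\varphi)+\sum_{i=1}^{n-1}\xi_iu_i(\varphi)\Big).$$
The $u_i$ are smooth, supported in $[0,3]$, and depend on $j$. Cut off these functions in disjoint neighborhoods of the tori. Choose the $a_j>0$ distinct and so small that $h$ is smooth, with $h(0)=0$.

On $[0,1]$, let the $u_i$ be nonzero bumps with disjoint supports, independent of $j$, with the support of $u_0$ starting at $0$. On a torus, the output then has a unique maximal arc of zeros longer than $\pi$, and this arc ends at $\varphi=0$. So the past output determines $\varphi$, then $a_j$, and then $\xi$. Hence Assumption 2 holds, however the $u_i$ are chosen on $(1,3)$.

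Fix a controllable pair $(A,B)$ of dimension $2n$ with $A$ Hurwitz. Let $z_i$ be the periodic response to $u_i$, so that $\mathbf T=a_j(z_0+\sum_i\xi_iz_i)$ on the torus. Arrange first that $u_0(\frac32)=0$ and $u_0(\frac52)=1$. By controllability, adjusting $u_i$ on $(1,\frac54)$ and $(2,\frac94)$ lets us prescribe $z_i(\frac32)$ and $z_i(\frac52)$ arbitrarily. Prescribe $z_0(\frac32)=z_0(\frac52)=\bar z$, and choose the values so that
$$A\bar z,\qquad A\bar z+B,\qquad z_i(\tfrac32),\ z_i(\tfrac52)\quad(1\le i\le n-1)$$
form a basis of $\mathbb R^{2n}$.

Then $\mathbf T(\xi,\varphi)-\mathbf T(\xi',\varphi')$ has a nondegenerate zero at $(0,\frac32,0,\frac52)$. By the implicit function theorem, $\mathbf T$ is non-injective for all pairs in a neighborhood of $(A,B)$. By linearity, this neighborhood does not depend on $a_j$. Countably many such neighborhoods cover all controllable Hurwitz pairs of dimension $2n$, and we devote one torus to each.

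Finally, for any Hurwitz pair of dimension at most $2n$, the map $\mathbf T$ takes its values in the controllable subspace. The controllable part can be completed to a controllable Hurwitz pair of dimension $2n$ by appending scalar filters with new eigenvalues. So $\mathbf T$ is again not injective. $\square$

### 4.4 Slow gains: proof of Theorem 4(c)

Slow filters are known to raise the dimension of chaotic signals (Badii et al., 1988). The following example makes them lose injectivity.

Take a compactly supported diffeomorphism of the plane, isotopic to the identity, which acts by
$$(u,v)\mapsto\big(3u-2w,\ (v+2w)/3\big)\quad\text{on }[\tfrac{2w}3,\tfrac{2w+1}3]\times[0,1],\qquad w\in\{0,1\}.$$
Realize its suspension, with return time $1$, in a solid torus of $\mathbb R^3$, and let $\mathcal X$ be the suspended horseshoe. A point of $\mathcal X$ is coded by a phase $\varphi\in[0,1)$ and a sequence $(w_k)\in\{0,1\}^{\mathbb Z}$. At the $k$-th crossing of the section, its first coordinate is $u_k=2\sum_{i\ge0}w_{k+i}3^{-i-1}$.

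Near $\mathcal X$ set $h=(1+u)b(\varphi)$, where $u$ is the first coordinate at the last crossing, and $b\geq0$ is smooth and positive exactly on $(\frac14,\frac34)$. The past output determines $\varphi$ and all $u_k$ with $k<0$, and hence all the symbols. So Assumption 2 holds.

Consider two points of phase $0$ with $w_k=w_k'$ for $k\ge0$, and put $d_k=w_{-k}-w'_{-k}$. With $q=e^{-\lambda}$, summing a geometric series gives
$$T(x,\lambda)-T(x',\lambda)=\frac{2\lambda}{3-q}\Big(\int_0^1e^{\lambda\varphi}b(\varphi)\,d\varphi\Big)\sum_{k\ge1}d_kq^k.$$
It therefore suffices to find a nonzero power series with coefficients in $\{-1,0,1\}$ that vanishes at every $q_i=e^{-\lambda_i}$. Since $\prod_iq_i>\frac12$, this follows from a known volume argument (compare Shmerkin and Solomyak, 2006), which we recall.

The $2^N$ binary words of length $N$ give points $(\sum_{k=1}^Nw_kq_i^k)_{i\le m}$ in a fixed box. This box is covered by $O(N^m\prod_iq_i^{-N})=o(2^N)$ boxes with sides $q_i^N/N$, so for large $N$ two words fall in the same small box. Subtract them and shift the first nonzero digit to position $1$. We obtain a polynomial with coefficients in $\{-1,0,1\}$, with $d_1\ne0$, and with modulus at most $1/N$ at each $q_i$. A coefficientwise limit along a subsequence is the required series. $\square$

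## 5. Conclusion

Banks of analytic contracting filters give KKL observers under the same observability condition and with the same dimension as linear filters. The dimension $2n+1$ is optimal, and smoothness alone is not enough.

Two questions remain open. We have not determined the best constant in (4): Theorem 4(c) shows only that $\sum_i\lambda_i$ must be bounded below. We have also not proved that a generic *fully coupled* contracting filter of dimension $2n+1$ works under backward distinguishability. Our results cover banks of coupled blocks and, under Assumption 3, an open set of fully coupled filters.

## Appendix A. Proofs

### A.1 Proof of Proposition 1

Applying variation of constants to the higher variational equations, we obtain from (3), by induction on $j\ge1$,
$$|\partial_x^jX(x,-t)|\le C_je^{jL't}\qquad\text{for every }L'>L.\tag{10}$$
The next lemma is the corresponding estimate for the filter.

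**Lemma 2.** *Let $w$ range over a compact convex set with nonempty interior. Let $z^N(t,w)$ solve $\dot z=S(z,u(t,w))$ on $[-N,0]$, with $z^N(-N,w)=0$. Suppose that, along these real or complex solutions, the derivatives of $S$ up to order $k$ are uniformly bounded and $\operatorname{Re}(v^*\partial_zS\,v)\le-\mu|v|^2$ for all $v$. Suppose also that $|\partial_w^ju(t,w)|\le Ce^{j\kappa|t|}$ for $1\le j\le k$, where $0<k\kappa<\mu$. If $z^N(0,\cdot)$ converges pointwise, then it converges in $C^{k-1}$, and the derivatives of order $k-1$ of the limit are Lipschitz.*

*Proof.* We show by induction that $|\partial_w^jz^N(t,w)|\le Ce^{j\kappa|t|}$ for $1\le j\le k$, uniformly in $N$. By the chain rule and the induction hypothesis, $\zeta=\partial_w^jz^N$ satisfies
$$\dot\zeta=\partial_zS\,\zeta+O(e^{j\kappa|t|}),\qquad\zeta(-N)=0.$$
Hence
$$|\zeta(t)|\le C\int_{-\infty}^te^{-\mu(t-s)}e^{j\kappa|s|}\,ds=\frac{Ce^{j\kappa|t|}}{\mu-j\kappa}.$$
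The Arzelà–Ascoli theorem concludes the proof. $\square$

We now prove the proposition. Choose $\mu$ with $\theta L<\mu<\alpha\lambda_0$, and with $\mu>2L$ if $\alpha\lambda_0>2L$. Let $\mathcal Y$ be the convex hull of $h(\mathcal B)$. Let $z^N(t,x,\vartheta)$ be the solution of the filter with input $Y_x$ and $z^N(-N)=0$. For $\vartheta=\vartheta_0$, contraction keeps all these solutions in a fixed closed real ball $K$.

Let $K_\eta$ be the closed complex $\eta$-neighborhood of $K$, which is convex. For small $\eta$, the map $S$ extends holomorphically in $(z,\vartheta)$, and
$$\operatorname{Re}(v^*\partial_zS\,v)\le-\mu|v|^2\qquad\text{for }z\in K_\eta,\ y\in\mathcal Y,\ |\vartheta-\vartheta_0|\le\eta.$$
As long as $z^N(t,x,\vartheta)$ stays in $K_\eta$, its distance to $z^N(t,x,\vartheta_0)$ is therefore at most $C|\vartheta-\vartheta_0|/\mu$. So it never leaves $K_\eta$ if $\vartheta$ lies in a small complex ball $V$, independent of $x$ and $N$.

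The functions $z^N(0,x,\cdot)$ are holomorphic on $V$, and $|z^{N'}(0)-z^N(0)|\le Ce^{-\mu N}$ for $N'>N$. Their limit is the required extension of $T$.

Formula (7) remains valid on $V$, with $|\Phi(0,s)|\le e^{\mu s}$. Moreover,
$$|Y_{x_a}(s)-Y_{x_b}(s)|\le C\min\{1,e^{L|s|}|x_a-x_b|\}\le Ce^{\theta L|s|}|x_a-x_b|^\theta.$$
Since $\theta L<\mu$, this gives the Hölder estimate.

If $\mu>2L$, apply Lemma 2 with $w=x$, $k=2$ and $L<\kappa<\mu/2$, using (10). The constants are uniform on $V$. The derivative $\partial_xT$ is a bounded pointwise limit of holomorphic functions of $\vartheta$, so it is holomorphic. $\square$

### A.2 Proof of Proposition 2

At a zero of $G$, consider a nonvanishing $\vartheta$-derivative of least order. It gives a component $g$ of a derivative of $G$, and a coordinate $j$ of $\vartheta$, such that $g=0$ and $\partial_jg\ne0$ at that point. Both $g$ and $\partial_jg$ have the regularity stated in the proposition.

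There are countably many lists $(g_i,j_i)_{i\le m}$. Fix one. Let $Z$ be the set of $(\xi,\vartheta_1,\dots,\vartheta_m)$ with $\sum_i\theta(\vartheta_i)>D$ such that $(g_i,j_i)$ has the above properties at $(\xi,\vartheta_i)$ for each $i$. By Lindelöf's theorem, it suffices to show that each point of $Z$ has a neighborhood in $Z$ whose projection to $P^m$ is null.

At such a point, choose $0<\theta_i<\theta(\vartheta_i)$ and $D'>D$ with $\sum_i\theta_i>D'$. Choose a neighborhood $U\times Q_1\times\dots\times Q_m$, with the $Q_i$ bounded boxes, such that on $U\times Q_i$ the function $g_i$ is $\theta_i$-Hölder in $\xi$ and $|\partial_{j_i}g_i|\ge c$.

Cover $U$ by $O(\varepsilon^{-D'})$ subsets of diameter at most $\varepsilon$, and pick a point $\xi'$ in each. If $g_i(\xi,\vartheta_i)=0$ for some $\xi$ in the same subset, then $|g_i(\xi',\vartheta_i)|\le C\varepsilon^{\theta_i}$. By the bound on $\partial_{j_i}g_i$ and Fubini's theorem, this confines $\vartheta_i$ to a subset of $Q_i$ of measure $O(\varepsilon^{\theta_i})$. The projection therefore has outer measure $O(\varepsilon^{\sum_i\theta_i-D'})$, which tends to zero with $\varepsilon$. $\square$

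### A.3 Proof of Proposition 3

*Step 1: continuation to a half-plane.* Let $y$ be $Y_{x_a}$ or $Y_{x_b}$. It is bounded, as is each of its derivatives. Let $\psi(y)$ be the zero of $\sigma(\cdot,y)$, which depends analytically on $y$. Define the bounded functions of time
$$\phi_0=\psi(y),\qquad a=-\partial_z\sigma(\phi_0,y)\ge\alpha,\qquad\phi_1=-\frac{\dot\phi_0}{a},\qquad\phi_2=\frac{\frac12\partial_z^2\sigma(\phi_0,y)\phi_1^2-\dot\phi_1}{a}.$$
Put $Z=\phi_0+\phi_1/\lambda+\phi_2/\lambda^2$. This is the three-term approximation of Pachy et al., now used for complex $\lambda$.

The function $\sigma$ extends holomorphically near any compact subset of $\mathbb R^2$. For large $|\lambda|$, Taylor's formula gives $\lambda\sigma(Z,y)-\dot Z=O(|\lambda|^{-2})$, uniformly in $t\le0$. The function $z=Z+v$ solves the filter equation if and only if
$$\dot v=-\lambda av+R(t,v),\qquad R(t,v)=\lambda\sigma(Z+v,y)+\lambda av-\dot Z.$$
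We have $|R(t,0)|\le C|\lambda|^{-2}$. For $|v|\le|\lambda|^{-2}$, we also have
$$|\partial_vR|=|\lambda|\,|\partial_z\sigma(Z+v,y)-\partial_z\sigma(\phi_0,y)|\le C.$$

Consider the operator
$$v\longmapsto\int_{-\infty}^t\exp\Big(-\lambda\int_s^ta\Big)R(s,v(s))\,ds.$$
The modulus of its kernel has integral at most $1/(\alpha\operatorname{Re}\lambda)$. So for $\operatorname{Re}\lambda>c_0$, with $c_0$ large, it is a $\frac12$-contraction of the ball of radius $|\lambda|^{-2}$ in the bounded continuous functions on $(-\infty,0]$.

The iterates starting from $0$ are holomorphic in $\lambda$ and converge uniformly. For real $\lambda$ their limit gives a real bounded solution, which must be the response. Thus the response extends holomorphically to $\operatorname{Re}\lambda>c_0$, and
$$z=\phi_0+\phi_1/\lambda+O(|\lambda|^{-2})\tag{11}$$
uniformly in $t\le0$ and on this half-plane.

*Step 2: a perturbed Laplace transform.* Insert (11), for both responses, into the averages defining $J$ and $B$. After increasing $c_0$, we obtain
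$$J=-\lambda a_0-a_1+O(|\lambda|^{-1}),\qquad B=\lambda b_0\big(1+O(|\lambda|^{-1})\big).$$
Here $a_0,a_1,b_0$ are real bounded continuous functions of time, independent of $\lambda$. The functions $a_0$ and $b_0$ are averages of $-\partial_z\sigma$ and $\partial_y\sigma$ over real segments in a compact set. By Assumption 4, $a_0\ge\alpha$ and $|b_0|\ge c$.

Put $\tau(s)=\int_s^0a_0\ge\alpha|s|$. Then
$$\Phi(0,s)B(s)=\lambda e^{-\lambda\tau(s)}\,b_0(s)\,e^{-\int_s^0a_1}\,\big(1+r(s,\lambda)\big),\qquad|r(s,\lambda)|\le\frac{Ce^{C|s|}}{|\lambda|}.$$
The integral in (7) is therefore holomorphic on a right half-plane. It vanishes for large real $\lambda$, so it vanishes on that half-plane.

Take $\tau$ as the variable of integration, and set $g(\tau)=b_0(s)e^{-\int_s^0a_1}\delta(s)/a_0(s)$. For some constant $M\geq1$ we have $|g(\tau)|\le Me^{M\tau}$ and, for all $\lambda$ of large real part,
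$$\Big|\int_0^\infty e^{-\lambda\tau}g(\tau)\,d\tau\Big|\le\frac M{|\lambda|}\int_0^\infty e^{(M-\operatorname{Re}\lambda)\tau}|g(\tau)|\,d\tau.\tag{12}$$

*Step 3: conclusion.* For large real $\kappa$, let $N(\kappa)=\|e^{-\kappa\tau}g\|_{L^2(0,\infty)}$. Take $L^2$ norms in (12) along the line $\operatorname{Re}\lambda=\kappa$. Plancherel's theorem and the identity $\int_{\mathbb R}(\kappa^2+\omega^2)^{-1}d\omega=\pi/\kappa$ give
$$N(\kappa)\le\frac M{\sqrt{2\kappa}}\int_0^\infty e^{(M-\kappa)\tau}|g(\tau)|\,d\tau.$$
Fix $U>0$. Split the integral at $U$ and apply the Cauchy–Schwarz inequality on $[0,U]$:
$$N(\kappa)\le\frac M{\sqrt{2\kappa}}\Big(\sqrt U\,e^{MU}N(\kappa)+\frac{Me^{(2M-\kappa)U}}{\kappa-2M}\Big).$$
For large $\kappa$, the first term on the right is at most $N(\kappa)/2$. Hence $N(\kappa)\le C_Ue^{-\kappa U}$.

For $U'<U$ it follows that $\|g\|_{L^2(0,U')}\le C_Ue^{-\kappa(U-U')}$, which tends to zero as $\kappa\to\infty$. Since $U$ is arbitrary, $g\equiv0$, and hence $\delta\equiv0$. $\square$

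### A.4 Proof of Lemma 1

Put $M=k+1$, $N=k(k+2)$ and $\Lambda=[\frac1{2k},2k]$.

We first choose an even $g\in C_c^\infty(-1,1)$ whose moments of order less than $N$ vanish. Start from a narrow nonnegative even bump of height $1$, with negative derivative inside the right half of its support. Add an even correction, supported in $\frac12<|\tau|<1$, that cancels the moments. If the bump is narrow enough, the correction has modulus less than $\frac12$.

The primitive $\Gamma(\tau)=\int_{-1}^\tau g$ is odd. Let $I\subset(0,\frac12)$ be a nontrivial compact interval on which $\frac12<g<1$. Then $g'<0$ and $\Gamma>0$ on $I$, and $g^{-1}(g(I))=I\cup(-I)$.

Set $\delta(t)=\varepsilon^Mg(t/\varepsilon)$, whose $C^k$ norm is $O(\varepsilon)$. The response of the linear filter $\dot z=\lambda(\delta-z)$ is $\varepsilon^{M+1}Z(\lambda,t/\varepsilon)$, where
$$Z(\lambda,\tau)=\lambda\int_{-1}^\tau e^{-\varepsilon\lambda(\tau-\tau')}g(\tau')\,d\tau'.$$
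As $\varepsilon\to0$, $Z$ tends to $\lambda\Gamma(\tau)$ in $C^k(\Lambda\times[-1,1])$. By the moment conditions, $Z(\cdot,1)=O(\varepsilon^N)$ in $C^k(\Lambda)$.

We now cancel this small residue. Choose a smooth $\kappa$ that equals $0$ to the left of $I$ and $1$ to its right, with $\kappa'$ supported in the interior of $I$. Choose a smooth $\omega$, compactly supported in the interior of $\Lambda$ and equal to $1$ on $[1/k,k]$. Put
$$R(\lambda,\tau)=e^{\varepsilon\lambda(1-\tau)}\omega(\lambda)Z(\lambda,1),\qquad\tilde Z=Z-\kappa R.$$
Then
$$\partial_\tau\tilde Z=\lambda(g-\varepsilon\tilde Z)-\kappa'R,\tag{13}$$
and $\tilde Z=0$ whenever $|\tau|\ge1$ and $\lambda\in[1/k,k]$.

On $\Lambda\times I$, the map $(\lambda,\tau)\mapsto(\tilde Z,g)$ tends in $C^k$ to the embedding $(\lambda\Gamma,g)$. For small $\varepsilon$ it is therefore an embedding whose inverse is bounded in $C^k$. Define
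$$s\big(\varepsilon^{M+1}\tilde Z(\lambda,\tau),\ \varepsilon^Mg(\tau)\big)=-\varepsilon^M\kappa'(\tau)R(\lambda,\tau)/\lambda\qquad\text{for }(\lambda,\tau)\in\Lambda\times I,$$
and $s=0$ elsewhere. The right-hand side is compactly supported in the interior of $\Lambda\times I$, so $s$ is smooth. Its $C^k$ norm is $O(\varepsilon^{M+N-(M+1)k})=O(\varepsilon^M)$. Its support shrinks to the origin as $\varepsilon\to0$ and lies in $\{z>0,\ y\in\varepsilon^Mg(I)\}$.

It remains to check that $z(t)=\varepsilon^{M+1}\tilde Z(\lambda,t/\varepsilon)$ solves the equation of the lemma. Write $\tau=t/\varepsilon$. For $\tau\in I$, this is (13) together with the definition of $s$. For $\tau\notin I$ we have $\kappa'=0$, so we need $s(z,\delta)=0$. This is clear unless $\tau\in-I$. On $-I$ we have $\Gamma<0$, so $\tilde Z=Z<0$ for small $\varepsilon$, and again $s(z,\delta)=0$. Taking $\varepsilon$ small enough proves the lemma. $\square$
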